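# MacDougall's conjecture holds for all but finitely many graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacDougall conjectured that every regular graph of degree at least 2, other than two disjoint triangles, has a vertex-magic total labelling. We prove this for all graphs of sufficiently large order, with a threshold independent of the degree. We also obtain linearly many consecutive magic constants. In particular, every sufficiently large 2-regular graph is edge-magic.

## 1. Introduction

Graphs are finite and simple, and may be disconnected. A *position* is a vertex or an edge. Let G have N positions. A *vertex-magic total labelling* with *magic constant* k is a bijection λ from the positions to {1,…,N} such that
$$\lambda(v)+\sum_{e\ni v}\lambda(e)=k\qquad\text{for every vertex }v.$$
These labellings were introduced in [10]. MacDougall conjectured that every regular graph of degree at least 2, except 2C₃, has one (see [4, 8]).

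**Previous results.** Gray [3] proved the conjecture for Hamiltonian regular graphs of odd order. Gray and MacDougall [4, 5] treated further families, defined by suitable spanning subgraphs or built by disjoint unions and assemblages. Kimberley and MacDougall [8] verified all odd orders up to 29. To my knowledge, there was no degree r ≥ 2 for which all large r-regular graphs were known to satisfy the conjecture.

For r = 2, moving each label one position around its cycle converts vertex-magic labellings into edge-magic ones. This case is therefore the problem of determining the edge-magic 2-regular graphs, which goes back to Kotzig and Rosa [9].

**Theorem 1.** *There are absolute constants n₀ and c > 0 with the following property. Let G be r-regular of order n, with r ≥ 2 and n ≥ n₀, and put N = n + rn/2. Then every integer k with*
$$|k-(r+1)(N+1)/2|\le cn$$
*is the magic constant of a vertex-magic total labelling of G.*

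Thus MacDougall's conjecture has at most finitely many counterexamples, and it holds without exception in every sufficiently large degree. Every sufficiently large 2-regular graph is edge-magic. I do not compute n₀, and the finitely many graphs of smaller order are not settled here.

**Method.** Cavenagh, Dinitz, Donovan and Yazıcı [1] construct Heffter arrays by solving a sparse base case and filling the other cells, along cycles, with consecutive integers of alternating sign. These fillings can be shifted to any range of labels without changing the sums. We apply this idea to even closed trails in an arbitrary regular graph. It reduces Theorem 1 to the following sparse base case.

**Theorem 2.** *Fix Δ. Consider a sequence of graphs H = (V,E) of order n → ∞, with all degrees between 2 and Δ. Assume that all degrees are even, or that all but o(n) are odd. Let h be an integer, let L ⊆ [−h,h] be a set of integers with |L| = |V|+|E| = 2h−o(h), and let t: V → ℤ satisfy max|t| = o(n). Then, for large n, there is a bijection λ: V∪E → L with*
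$$\lambda(v)+\sum_{e\ni v}\lambda(e)=t(v)\qquad(v\in V).$$

We prove Theorem 2 by solving the equations over ℝ, rounding to distinct integers, and absorbing the unused labels. The last step uses Montgomery's distributive absorption [11], in the spirit of Müyesser and Pokrovskiy [12].

Besides textbook results, we use the following two theorems. In a weighted hypergraph, the *degree* of a vertex and the *codegree* of a pair are the total weights of the edges containing them.

**Theorem A** (Kahn [7, Theorem 1.2]). *For all s and ε > 0 there is δ > 0 with this property. If a hypergraph with edges of size at most s has nonnegative edge weights of total W, with degrees at most 1 and codegrees less than δ, then it has a matching of size at least (1−ε)W.*

**Theorem B** (Montgomery [11]). *For large m there is a bipartite graph of maximum degree at most 100, with classes X and Y∪Z, where |X| = 3m and |Y| = |Z| = 2m, such that X has a perfect matching to Y∪Z′ for every m-subset Z′ of Z.*

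All asymptotic notation refers to the sequence under consideration. We may pass to subsequences freely, because we can start with a sequence of counterexamples.

## 2. Reduction to bounded degree

**Lemma 3.** *Let F have n vertices, minimum degree d → ∞, and o(n) vertices of odd degree. Then all but o(n) edges of F can be partitioned into closed trails of even length, each visiting every vertex at most twice.*

*Proof.* While some component has an edge cut of size at most 5, delete a minimum cut of it. Suppose this ends with P components, so that at most 5P edges were deleted. A component with at most d/2 vertices contains a vertex that lost at least d/2 edges. Hence P ≤ 20P/d + 2n/d, and P = o(n).

Each nontrivial component C is 6-edge-connected. By the Tutte–Nash-Williams theorem it has edge-disjoint spanning trees T₁, T₂, T₃. If C−T₁ and C−T₂ are both bipartite, both have the bipartition of T₃, so C is bipartite. We may therefore assume that the connected graph C′ = C−T₁ is non-bipartite whenever C is.

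Let A_C consist of:

- the vertices of odd degree in C;
- the vertices of degree less than d/2 in C′;
- a maximal set of other vertices at pairwise distance at least 3 in C′.

Only O(n) edges were removed in forming all the graphs C′. So there are O(n/d) vertices of the last two kinds, and ∑|A_C| = o(n).

Every vertex of C′ is within distance 2 of A_C. Thus C′ has a tree containing A_C with at most 5|A_C| edges. This tree has a subgraph J_C whose odd-degree vertices are exactly those of C. The graph C−J_C has even degrees and contains T₁, so it has an Euler tour.

If this tour has odd length, then C′ is non-bipartite. Its diameter is O(|A_C|), so it has an odd cycle of length O(|A_C|). Replace J_C by its symmetric difference with that cycle. Now C−J_C has an even Euler tour, and ∑|J_C| = o(n).

Finally, if an even closed trail visits a vertex three times, two visits are an even number of steps apart. Split it there into two even closed trails, and repeat. ∎

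*Proof of Theorem 1 from Theorem 2.* If Theorem 1 fails, there is a sequence of counterexamples with n → ∞ and k−(r+1)(N+1)/2 = o(n). Subtract (N+1)/2 from every label. The labels are now consecutive integers or half-integers, symmetric about 0, and the required vertex sum is o(n).

We may assume that r is constant, or that r → ∞ with fixed parity. Choose H as follows.

- If r is constant, let H = G.
- If r → ∞ is even, let H be a 2-factor, which exists by Petersen's theorem.
- If r → ∞ is odd, take a proper (r+1)-edge-colouring by Vizing's theorem, and let H consist of its three largest colour classes. Each vertex misses exactly one colour. So H has degrees 2 and 3, with at most 3n/(r+1) vertices of degree 2.

In the last two cases, Lemma 3 partitions E(G)∖E(H) into even closed trails and a set J of o(n) edges.

Give a trail e₁,…,e₂ₛ the 2s outermost unused labels ±(a+1),…,±(a+s), by setting
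$$\lambda(e_i)=(-1)^i(a+i),\qquad \lambda(e_{2s+1-i})=-\lambda(e_i)\qquad(1\le i\le s).$$
Cyclically consecutive labels sum to 0 or ±1, whatever the value of a. So each trail contributes at most 2 in absolute value at each vertex. Negate each trail independently with probability 1/2. By Hoeffding's inequality, some outcome has total contribution at most n^{2/3} in absolute value at every vertex.

Partition J into trails so that each vertex occurs at most twice as an end. Label these trails consecutively with 0, 1, −1, 2, −2, …, or with 1/2, −1/2, 3/2, −3/2, …. This contributes O(|J|) at each vertex.

The remaining labels form a symmetric interval with o(n) elements removed, and the remaining required sums are o(n). If the labels are half-integers, add 1/2 to each. This changes the required sums by O(1) and makes them integers. Theorem 2 completes the labelling, a contradiction. ∎

## 3. Real labellings

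From now on H, h, L and t are as in Theorem 2. Note that h = Θ(n).

A sequence of uniformly bounded real families (x_p) has *profile* φ if
$$h^{-1}|\{p:x_p\in I\}|\longrightarrow\int_I\varphi\qquad\text{for every interval }I.$$
The convergence is then uniform in I. Along a subsequence, any subfamily has a profile at most φ. Changing o(h) members, or moving every member by o(1), preserves the profile.

Suppose each of O(h) random values is independent of all but o(h) of the others. By Chebyshev's inequality, the number lying in a given interval is within o(h) of its mean with probability 1−o(1). In this situation we always fix outcomes for which this holds for every rational interval.

We first need a perturbation of two classical distributions from the Colonel Blotto game [6]. Recall Archimedes' theorem: if ω is uniform on the unit sphere in ℝ³ and a is a unit vector, then ⟨a,ω⟩ is uniform on [−1,1].

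**Lemma 4.** *There is κ₀ > 0 with this property. If f₁, f₂, f₃ are probability densities on [−1,1], with |f_i−1/2| ≤ κ₀ and with means summing to 0, then there are random variables X_i with densities f_i and X₁+X₂+X₃ = 0.*

*Proof.* Work on the hexagon x₁+x₂+x₃ = 0, |x_i| ≤ 1, with measure dx₁dx₂. The density ½max|x_i| has uniform marginals, by direct integration. So does the law of (⟨a_i,ω⟩), where a₁, a₂, a₃ are unit vectors with sum zero. The latter has density bounded below near the origin. The average w₀ of these two densities is therefore bounded below on the hexagon, is symmetric in the coordinates, and has uniform marginals.

Let μ_i be the mean of f_i. By symmetry, the conditional mean of x_j given x_i is −x_i/2 for j ≠ i. So w₀·(1+2∑μ_i x_i) has marginals 1/2+3μ_i x/2. The remaining errors g_i = f_i−1/2−3μ_i x/2 satisfy ∫g_i = ∫xg_i = 0. Hence g_i = G_i″ almost everywhere, where
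$$G_i(x)=\int_{-1}^x(x-y)g_i(y)\,dy$$
and both G_i and G_i′ vanish at ±1.

Fix a smooth ρ supported in [−1/2,1/2] with integral 1. For {i,j,l} = {1,2,3}, put s = (x_j−x_l)/2 and
$$w_i=g_i(x_i)\rho(s)-\tfrac14G_i(x_i)\rho''(s).$$
This function is supported in the hexagon, and its i-th marginal is g_i. On a line where x_j or x_l is constant, s = const ± x_i/2. Integrating by parts twice shows that the other two marginals vanish.

Thus w₀·(1+2∑μ_i x_i)+w₁+w₂+w₃ has the required marginals. It is nonnegative when κ₀ is small. ∎

A *real labelling* is a map x: V∪E → ℝ with x(v)+∑_{e∋v}x(e) = 0 for all v. The *vicinity* of a vertex consists of the vertices within distance 3 of it and all edges incident with them. Put θ = 1/(1000Δ).

**Proposition 5.** *Along a subsequence, there are κ > 0 and a set Q of at least κh vertices, at pairwise distance at least 20, with the following property. For every measurable g: [−1,1] → [−κ,κ] with ∫g = 0, there is a real labelling x^g such that:*

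1. *max|x^g| ≤ 1+o(1), and x^g has profile 1+g on [−1,1];*
2. *on the vicinities of the vertices of Q, x^g is independent of g and has absolute value at most θ.*

*Proof.* We may assume that one of three cases holds throughout the sequence.

- **(O)** All but o(n) degrees are odd.
- **(E)** All degrees are even, and at least half the vertices lie outside triangle components.
- **(T)** All degrees are even, and at least half the vertices lie in triangle components.

Greedily choose Ω(n) edges at pairwise distance at least 20. In (O), require their ends and all neighbours of their ends to have odd degree. In (E), choose them outside triangle components. In (T), choose them in triangle components.

Call half of these edges *balancers*. Call one end of each other chosen edge a *candidate*. Let S consist of the balancers and their ends or, in (T), of all positions in their triangles. We may assume |S|/h → α > 0.

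**Step 1: vectors outside S.** We assign vectors in ℝ³ to the positions outside S. All but o(n) of them will be unit vectors.

In (O), delete the balancers. A resulting component with no odd-degree vertex consists of even-degree vertices of H; give its positions the zero vector. Partition the other components into open trails, with one trail end at each odd-degree vertex and none elsewhere. Along each trail, alternate a unit vector and its negative. Give each end vertex the negative of the vector on its end edge. Give all other vertices outside S the zero vector.

In (E) and (T), take an Euler tour of each component not contained in S. A *passage* is a pair of consecutive edges together with the vertex between them. Mark one passage at each vertex; at an end of a balancer, mark the passage containing that balancer. We want unit vectors on the non-balancer edges such that:

- the vectors at an unmarked passage are opposite;
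- the vectors immediately before and after a balancer are equal;
- the vectors at the marked passage of a vertex outside S make an angle of 120°.

Each vertex outside S then receives minus the sum of the two vectors at its marked passage, which is a unit vector.

If a tour has s vertices outside S, these conditions amount, after changes of sign, to a walk of s steps of 120° on the sphere from a vector b to a prescribed one of ±b. Two steps reach any point within 120° of the start. Hence any number s ≥ 3 of steps reaches any point. Since balancers are far apart, the only case with s < 3 is a 4-cycle with one balancer. There s = 2 and the walk must return to b, which is possible.

In all cases, the vector equation holds at every vertex outside S.

**Step 2: projection.** Using O(√n) cuts, divide the trails and tours into segments of at most √n edges. Short tours are left closed. Let D consist of the vertices at cuts and their neighbours. Attach each vertex with a nonzero vector to a segment containing its end edge or an edge of its marked passage.

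Fix a small γ > 0. Independently for each segment, choose ω uniformly from the unit sphere, and multiply it by θ with probability γ. Replace each vector a in that segment by ⟨a,ω⟩. The equations still hold at vertices outside S∪D. Each unit vector yields a value with density
$$\pi=\frac{1-\gamma}{2}\mathbf 1_{[-1,1]}+\frac{\gamma}{2\theta}\mathbf 1_{[-\theta,\theta]}.$$
So the positions outside S have profile (2−α)π.

With probability at least γ^{O(1)}, all segments meeting the vicinity of a given candidate were multiplied by θ. By Chebyshev's inequality, Ω(n) candidates have this property. They form Q.

In (O), the other edges at each end of a balancer sum to 0, unless an end is in D. In (E), with the same exception, they sum at both ends to the value z of the edge preceding the balancer. These values z have limiting density π.

**Step 3: filling S.** To obtain profile 1+g, the values on S must have limiting probability density
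$$f=\frac{1+g-(2-\alpha)\pi}{\alpha}.$$
Taking γ and κ small makes f uniformly as close to 1/2 as we wish. Let μ be its mean. Below we assign values whose empirical distributions tend to the stated laws.

In (O), label a balancer (u,uv,v) by (−X,X,−X), where X has density 2f(−x)−f(x). The three labels have average density f.

In (E), apply Lemma 4 to f−6μx, f+3μx and π, whose means are −3μ, 3μ and 0. Take one triple (X₁,X₂,X₃) per balancer, and pair triples with balancers in increasing order of X₃ and z. Since π is bounded below on [−1,1], we have X₃−z = o(1) uniformly. Use the labels (X₂,X₁,X₂). Their average density is f.

In (T), take a fraction 8|μ| of the triangles in S. Label their edges X and their vertices −2X, where X is uniform between 0 and −sgn(μ)/2. These labels have bounded density and mean sgn(μ)/8. So the density required on the other triangles has mean 0 and is uniformly close to 1/2. Apply Lemma 4 to three copies of it. Label the edges X₁, X₂, X₃, and give each vertex the label of the opposite edge.

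**Step 4: removing the errors.** We now have values y in [−1,1], with profile 1+g, that satisfy the equations outside D up to a uniform o(1). Let R → ∞ so slowly that |D|Δ^{R+6} = o(n). Put
$$\chi(v)=\min\{1,\operatorname{dist}(v,D)/R\},$$
$$x^g(uv)=\min\{\chi(u),\chi(v)\}\,y(uv),\qquad x^g(v)=-\sum_{e\ni v}x^g(e).$$
Then x^g(v) = χ(v)y(v)+o(1) uniformly, and χ = 1 at all but o(n) vertices. This proves (1). Deleting from Q the o(n) vertices within distance R+5 of D gives (2), after decreasing κ if necessary. ∎

## 4. Rounding to distinct integers

A *sparse system* is a family of integer affine forms λ_p in O(h) variables ξ_i. Its constant terms are uniformly o(h), and it satisfies the following conditions, where λ_p° denotes the linear part of λ_p.

- **(S1)** Each variable is itself one of the forms and occurs in O(1) forms. Each λ_p° has O(1) nonzero coefficients, all of size O(1), and at least one equals ±1.
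- **(S2)** No two linear parts are proportional.
- **(S3)** Each variable is *outer* or *inner*. The inner variables are partitioned into *blocks* of size O(1). Each form other than an outer variable involves inner variables from exactly one block. We say that it *belongs* to that block.

Call a set of integers *ζ-rich* if it has the following property. Whenever four distinct maps y ↦ ±y+c, with c ∈ ℤ, send an interval of at least h/10 integers into [−0.6h,0.6h], at least ζ⁴h/20 points of the interval have all four images in the set.

**Proposition 6.** *Fix β, ζ, ε > 0 and a sparse system. Let x be a real point at which the values λ_p°(x) lie in [−1+β,1−β] and have a profile at most 1−β. Let Z be a set of outer variables whose values at x have a profile at least ζ on [−0.65,0.65]. Then, along a subsequence, there is an integer point ξ such that:*

1. *|ξ_i−hx_i| ≤ εh for all i;*
2. *the values λ_p(ξ) are distinct elements of L;*
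3. *{ξ_i : i ∈ Z} is ζ-rich.*

*Proof.* Decrease ε so that (1) forces |λ_p(ξ)| ≤ (1−β/2)h. Choose constants
$$1/K\ll\eta\ll\delta\ll\varepsilon,\beta,\zeta$$
from right to left. In any O-term that displays δ, η or K, the implied constant is independent of these three.

**Step 1: outer variables.** Divide all but O(1) integers of [−h,h] into K consecutive *cells* of equal size. Assign each outer variable i to the cell containing ⌊hx_i⌋. Independently in each cell, choose uniformly at random distinct values for its outer variables, and a disjoint set of *reserved* integers making up a proportion β/2+o(1) of the cell.

Call the other integers of the cell *open*. Let q(ℓ) ≥ β/3 be the proportion of open integers in the cell of ℓ.

Consider s = O(1) distinct integer affine maps, with bounded nonzero slopes, that send an interval I into the cells. With probability 1−o(1), simultaneously for all such choices:

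**(R)** At least (β/2)^s|I|−o(h) points of I have all their images reserved. If the images lie in [−0.6h,0.6h], at least ζ^s|I|−o(h) points have all their images among the values of Z.

Indeed, the images are distinct for all but O(1) points, which gives these bounds in expectation. A transposition within a cell changes either count by O(1). Azuma's inequality for random permutations then permits a union bound over the polynomially many choices, up to translation of I.

**Step 2: the demand for each label.** Let P* be the law under which all variables are independent, each outer variable is uniform on its cell, and each inner variable is uniform on the integers within ⌊ηh⌋ of ⌊hx_i⌋. Put f_p(ℓ) = P*(λ_p = ℓ). Let f = ∑f_p, summed over the forms that belong to blocks. We claim that
$$\sum_\ell(f(\ell)-q(\ell))_+\le\delta h.\tag{1}$$

The *type* of such a form is its list of coefficients, each marked inner or outer. There are O(1) types. Along a subsequence, the real values of type τ have a profile φ_τ, and the outer variables have a profile φ_out. We have φ_out+∑φ_τ ≤ 1−β.

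Translate the range of each outer variable so that it starts at ⌊hx_i⌋. This translates λ_p by O(h/K), which changes its law by O(1/(Kη))+o(1) in total variation. To see this, absorb all but O(1) of the translation in an inner variable, and the rest in a variable with coefficient ±1.

After this change, λ_p = c_p+Ξ_τ. Here c_p = hλ_p°(x)+o(h), the law of Ξ_τ depends only on the type, and |Ξ_τ| = O(ηh). By (S1), Ξ_τ has an independent summand that is uniform on an interval of Θ(h) integers.

Condition on the other summands and count the c_p in the resulting interval. This shows that the contribution of type τ to f(ℓ) is, up to a uniform o(1), an average of translates of φ_τ by O(η), evaluated at ℓ/h. Translation is continuous in L¹. So y ↦ f(⌊hy⌋) is within δ/3 of ∑φ_τ in L¹.

For large K, the cell averages of φ_out approximate φ_out in L¹. So y ↦ q(⌊hy⌋) is within δ/3 of 1−β/2−φ_out, which is at least ∑φ_τ. This proves (1).

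**Step 3: a weighted hypergraph.** Put A(ℓ) = 1/q(ℓ) if ℓ is open, and A(ℓ) = 0 otherwise. For an assignment to a block B, let W_B be the product of A(λ_p) over the forms belonging to B if their values are distinct, and 0 otherwise. Thus W_B = O(1).

The vertices of our hypergraph are the blocks and the open integers. Each assignment to B with W_B > 0 gives an edge consisting of B and the values of its forms. Its weight is W_B times the P*-probability of that assignment. Weights of identical edges are added.

We use two elementary facts.

- Under P*, a nonconstant linear equation holds with probability O(1/h). Two equations with independent linear parts hold with probability O(1/h²).
- Any O(1) outer variables take prescribed distinct values with 1+O(1/h) times their P*-probability. Given this, O(1) further distinct integers ℓ are all open with probability (1+O(1/h))∏q(ℓ).

Apply these facts and (S2) to one assignment of B, and then to two independent assignments. The first and second moments of deg B are both 1+O(1/h). Hence
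$$\mathbb E\sum_B|\deg B-1|=o(h).\tag{2}$$

Next, deg ℓ−A(ℓ)f(ℓ) = ∑_p Y_p(ℓ), where, for p belonging to B,
$$Y_p(\ell)=\mathbb E_{\rm inner}[\mathbf 1_{\lambda_p=\ell}W_B]-A(\ell)f_p(\ell).$$
We have |Y_p(ℓ)| = O(1/h), so ∑_ℓ|Y_p(ℓ)Y_{p′}(ℓ)| = O(1/h).

For all but O(h) pairs p, p′, the forms of their two blocks have no variable in common. Fix such a pair, and list the forms of both blocks together with the outer variables they involve. By (S2), any equality between two listed forms, other than λ_p = λ_{p′}, is linearly independent of that equation. So both hold with probability O(1/h²).

Expand ∑_ℓ 𝔼[Y_p(ℓ)Y_{p′}(ℓ)] into four terms. By the two facts, each term equals, up to its sign,
$$\sum_\ell f_p(\ell)f_{p'}(\ell)/q(\ell)+O(h^{-2}).$$
For the two mixed terms, the error comes from a coincidence within one block, of probability O(1/h), multiplied by max f_p or max f_{p′}, which are O(1/h). The main terms cancel. Summing over all pairs gives
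$$\mathbb E\sum_\ell(\deg\ell-A(\ell)f(\ell))^2=O(1).$$
Also 𝔼(A(ℓ)f(ℓ)−1)₊ = (f(ℓ)−q(ℓ))₊. By (1) and Cauchy–Schwarz,
$$\mathbb E\sum_\ell(\deg\ell-1)_+\le\delta h+o(h).\tag{3}$$

Codegrees involving a block are O(1/h). For the others,
$$\mathbb E\sum_{\ell\ne\ell'}\operatorname{codeg}(\ell,\ell')^2=O(1).\tag{4}$$
To verify (4), expand the square using independent copies of the inner variables. Each term requires two forms of one block to equal two forms of a block. There are O(h²) terms whose blocks involve disjoint sets of variables, and each is O(h⁻²) by (S2). Each of the other O(h) terms is O(h⁻¹).

By (2)–(4) and Markov's inequality, we can fix an outcome satisfying (R) in which:

- the total weight is the number of blocks, up to o(h);
- the sum of (deg−1)₊ over all vertices is at most 3δh;
- the sum in (4) is at most h^{1/2}.

Delete all edges containing a pair of codegree greater than h^{−1/4}. This loses weight at most h^{3/4}. Divide each remaining weight by the largest of 1 and the degrees of the vertices of its edge. This loses at most 3δh. Theorem A now gives a matching covering all but 4δh blocks.

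Use its assignments, and set ξ_i = ⌊hx_i⌋ in the unmatched blocks.

**Step 4: repair.** Call a form *bad* if its value is outside L or is shared with another form. There are O(δh) bad forms. Re-choose, one at a time, each variable occurring in these forms, keeping |ξ_i−hx_i| ≤ εh.

When ξ_i is re-chosen, the forms containing it are O(1) nonconstant affine functions of ξ_i. Require their values to be reserved, in L, and currently unused. Also require distinct functions to take distinct values. By (R), at least (β/2)^{O(1)}εh choices give reserved values. Only O(δh) reserved integers are ever in use, so the other requirements exclude O(δh)+o(h) choices. Hence a valid choice exists.

Such a step creates no new equality between forms. It also separates any two forms whose coefficients of ξ_i differ. By (S2), all forms end with distinct values in L. Only O(δh) values of Z change, so (R) gives ζ-richness. ∎

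## 5. Proof of Theorem 2

Take κ, Q and the labellings x^g from Proposition 5. Choose constants σ ≪ ζ ≪ κ, θ, and put m = ⌊2ζh⌋ and j = ⌊σh⌋.

Take the graph of Theorem B and delete vertices of Z until |Z| = m+9j. Its matching property persists. Call this graph the *template*, and regard the elements of Y∪Z as variables.

For each vertex of X, of template degree s, set aside a *gadget* consisting of 2s−1 edges of H, called *ports*. Also set aside 2j two-edge paths, called *cherries*. Place these objects at distinct, uniformly random vertices of Q: a port contains its chosen vertex, and a cherry is centred there. This uses O(ζh) vertices of Q.

Vertices outside the ports and cherries are *ordinary*. Let H′ be H with the port and cherry edges deleted, and let E′(w) be the set of edges of H′ at w. Put
$$T(w)=t(w)-\sum_{e\in E'(w)}\lambda(e).$$
An ordinary vertex w will receive the label T(w). At any other vertex w, the labels of w and its port or cherry edges must sum to T(w).

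### 5.1. A gadget can absorb any one of its template neighbours

Let a gadget have template neighbours b₁,…,b_s. Designate one port u₀v₀ as its *selector*. For each i, the selector can be labelled
$$(\lambda(u_0),\lambda(u_0v_0),\lambda(v_0))=(T(u_0)-b_i,\ b_i,\ T(v_0)-b_i).$$

The other ports are *switches*, one for each w ∈ {u₀,v₀} and 1 ≤ i < s. For the corresponding switch uv, impose
$$T(v)=2T(u)-2T(w)+b_i+b_{i+1},\tag{5}$$
and put
$$y=T(u)-T(w)+b_i,\qquad y'=T(u)-T(w)+b_{i+1}.$$
Both of the following labellings of (u,uv,v) satisfy the equations at u and v:
$$(T(w)-b_i,\ y,\ y'),\qquad (T(w)-b_{i+1},\ y',\ y).$$

The *private labels* of the gadget are the 2s expressions T(w)−b_i and the two expressions y, y′ of each switch. There are 6s−4 private labels and 6s−3 positions.

Given i, use option i on the selector, the first option on switches of index less than i, and the second option on all other switches. This labels the gadget with exactly its private labels and b_i.

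### 5.2. The sparse system

For each switch uv, choose an edge e* = vv′ in E′(v), and use (5) to eliminate its label. Such an edge exists because H has minimum degree at least 2.

The variables are the template variables and the labels of the other edges of H′. The forms are the template variables, the private labels, and the labels of all edges of H′ and all ordinary vertices. Each of the 3m gadgets has one more position than private label, and the cherries have 10j positions. So the number of forms is
$$|L|-3m-10j+(3m+9j)=|L|-j.\tag{6}$$

The constant terms are o(h), and (S1) follows from the formulas. For (S2), classify the forms by the template variables they contain.

- **None.** These are single edge variables, or involve exactly the edges at an ordinary vertex. Their supports are distinct, since H is simple with minimum degree at least 2.
- **One.** For a fixed template variable, the edge supports have the form ∅, E′(w) or E′(u)∪E′(w). These are distinct, because the sets E′ at port vertices are nonempty and pairwise disjoint.
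- **Two.** These are λ(e*) and λ(v′) for a switch uv. On E′(u), the first has coefficients 2 and the second has coefficients −2 or −3. The corresponding forms of other switches do not involve E′(u). The sum λ(e*)+λ(v′) is nonconstant and contains no template variable, so these two linear parts are not proportional either.

For (S3), take a spanning forest F of H whose components are stars, each with at least one edge. Add all edges touching ports to obtain F⁺. Ports are far apart, so each component of F⁺ has bounded size and contains at most one port. Group together the components containing ports of the same gadget, and leave the others as separate groups.

The inner variables are the edge variables in F⁺, and the groups define the blocks. All other variables, including the template variables, are outer. A vertex form with no template variable involves an edge of F. Private labels and the forms λ(e*), λ(v′) involve edges touching ports of their gadget. In each case all inner variables of the form lie in one group. Thus (S3) holds.

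### 5.3. A real point

Start with the edge values of x^g, where g will be chosen shortly. Choose the template variables independently and uniformly from [−0.7,0.7]. Below, each ν is a new independent variable, uniform on [−θ,θ], and T° is the linear part of T.

1. At each end w of a selector, alter one edge of E′(w) so that T°(w) = ν.
2. At each switch uv, alter one edge of E′(u) so that T°(u) = T°(w)−(b_i+b_{i+1})/2+ν. Then (5) gives T°(v) = 2ν, and y, y′ take the values ±(b_i−b_{i+1})/2+ν.
3. Add ν to each edge of H′ incident with a leaf of a cherry.

Call a form *new* if it is a template variable, a private label, an altered or eliminated edge, or an ordinary end of such an edge. Every other form retains its value from x^g.

By Proposition 5(2), the new values do not depend on g and have absolute value at most 0.7+5Δθ < 0.9. Each is a template variable or has a nonzero integer coefficient on some ν. In particular, if the altered and eliminated edges of a switch share their ordinary end, the coefficient there is 3. So each new value has density at most 1/(2θ).

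There are O(ζh) new values, each independent of all but O(1) others. Along a subsequence, they have a profile ψ₊ = O(ζ/θ).

The values of x^g that were replaced, or that lay on ports and cherries, also do not depend on g. They lie in the vicinities of a random fraction O(ζ/κ) of Q. Since x⁰ has profile 1, we may assume that they have a profile ψ₋ = O(ζ/κ).

By (6), ∫(ψ₊−ψ₋) = −σ. Choose
$$g=-\sigma/2-\psi_++\psi_-.$$
Then ∫g = 0 and |g| ≤ κ, and the forms have profile exactly 1−σ/2 on [−1,1].

We need one more property of the random choices. For a cherry v₁wv₂, each of T°(w)−T°(v₁) and T°(w)−T°(v₂) has density at most 1/(2θ). Different cherries are independent. We may therefore assume:

**(C)** Each interval of length θ/5 contains one of these two numbers for at most j of the 2j cherries.

Indeed, the expected proportion is at most 1/5. Uniformity over intervals follows by using finitely many slightly longer ones.

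Multiply the real point by 1−σ/4. It now satisfies the hypotheses of Proposition 6 with β = σ/5. In particular, Z has profile at least 2ζ/1.4 ≥ ζ on [−0.65,0.65].

Apply that proposition with ε = θ/(1000Δ). All forms receive distinct values in L, and the values of Z form a ζ-rich set. We identify Z with this set. By (6), exactly j elements of L are not values of forms. Call this set U.

### 5.4. Completing the labelling

Consider a cherry v₁wv₂ whose centre is labelled ℓ. For every integer y, the labels
$$\begin{aligned}\lambda(wv_1)&=y,&\lambda(wv_2)&=T(w)-\ell-y,\\ \lambda(v_1)&=T(v_1)-y,&\lambda(v_2)&=T(v_2)-T(w)+\ell+y\end{aligned}\tag{7}$$
satisfy its three vertex equations. These are four distinct functions of y unless ℓ equals T(w)−T(v₁) or T(w)−T(v₂). If neither equality holds, call ℓ *compatible* with the cherry.

By (C) and the choice of ε, every integer is compatible with at least j cherries. So we can greedily place the j elements of U at the centres of distinct compatible cherries. Give the other j centres distinct compatible elements of Z.

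At every cherry vertex, |T| ≤ h/100. Hence the four values in (7) lie in [−0.6h,0.6h] whenever |y+ℓ/2| ≤ h/20+1. By richness, at least ζ⁴h/20 choices of y put all four in Z.

Complete the cherries one at a time. Previously used elements of Z exclude at most 36j choices of y, and coincidences among the four values exclude at most four more. Since σ ≪ ζ, a choice always remains.

The cherries have now used all of U and exactly 9j elements of Z. Let Z′ consist of the other m elements. The template has a perfect matching from X to Y∪Z′. By Section 5.1, each gadget can be labelled with its private labels and its matched element.

Every element of L is now used exactly once, and every vertex equation holds. This proves Theorem 2, and hence Theorem 1. ∎

## References

For a general survey of these labellings, see [2].

1. N. J. Cavenagh, J. H. Dinitz, D. M. Donovan and E. Ş. Yazıcı, *The existence of square non-integer Heffter arrays*, arXiv preprint, 2018.
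2. J. A. Gallian, *A dynamic survey of graph labeling*, Electron. J. Combin., DS6.
3. I. D. Gray, *Vertex-magic total labelings of regular graphs*, SIAM J. Discrete Math. 21 (2007), 170–177.
4. I. D. Gray and J. A. MacDougall, *Vertex-magic labelings of regular graphs II*, Discrete Math. 309 (2009), 5986–5999.
5. I. D. Gray and J. A. MacDougall, *Vertex-magic labeling of regular graphs: disjoint unions and assemblages*, Discrete Appl. Math. 160 (2012), 1114–1125.
6. O. Gross and R. Wagner, *A continuous Colonel Blotto game*, RAND Memorandum RM-408, 1950.
7. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996), 149–157.
8. J. S. Kimberley and J. A. MacDougall, *All regular graphs of small odd order are vertex-magic*, Australas. J. Combin. 51 (2011), 175–199.
9. A. Kotzig and A. Rosa, *Magic valuations of finite graphs*, Canad. Math. Bull. 13 (1970), 451–461.
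10. J. A. MacDougall, M. Miller, Slamin and W. D. Wallis, *Vertex-magic total labelings of graphs*, Util. Math. 61 (2002), 3–21.
11. R. Montgomery, *Spanning trees in random graphs*, Adv. Math. 356 (2019), 106793.
12. A. Müyesser and A. Pokrovskiy, *A random Hall–Paige conjecture*, Invent. Math. 240 (2025).
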